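\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\card}{card}
\newcommand{\LPS}{\mathit{LPS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title{Sharp complexity bounds for generalized Arnoux-Rauzy words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The palindromization map $\psi_X$ relative to a code $X$ was defined by
A.~de~Luca and A.~De~Luca. For a finite maximal prefix code $X$ with $k$
words, they showed that the associated $X$-AR words are morphic images of
standard Arnoux-Rauzy words, with factor complexity eventually at most $2kn-k$.
A later theorem of Gheeraert lowers the slope to $k-1$, with an additive
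constant depending on the word. We prove that every infinite word generated by
such a code has at most $(k-1)n+1$ factors of length $n$, for every $n\geq1$,
and at most $(k-1)n$ unless $X$ is the alphabet. Both bounds are attained.

We then drop all hypotheses on the code except finiteness. We give a formula
for the exact complexity, for large $n$, of every non-periodic generated word,
and we characterize these words, both as morphic images of standard
Arnoux-Rauzy words and by their left special factors. The upper bound is
finally extended to pseudo-palindromic closure.
\end{abstract}

\section{Introduction}

Standard Sturmian words can be built by repeatedly appending a letter to a
palindrome and completing the result to a palindrome in the shortest way
\cite{deluca}. On larger alphabets this procedure gives the standard
episturmian words \cite{DJP}. If each of $k$ letters is appended infinitely
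often, the outcome is a standard Arnoux-Rauzy word, which has $(k-1)n+1$
factors of each length $n$ \cite{AR}.

In \cite{dLDL}, A.~de~Luca and A.~De~Luca replaced the letters by the words of
a code $X$, and denoted the resulting map by $\psi_X$. When $X$ is a finite
maximal prefix code and each of its $k$ words is used infinitely often, the
generated word $s$ is called an $X$-AR word. They proved that $s=\varphi(e)$
for a morphism $\varphi$ and a standard Arnoux-Rauzy word $e$ over a $k$-letter
alphabet $B$, and that for some integer $c$ and all large $n$ the factor
complexity of $s$ satisfies
\[
 (k-1)n+c\leq p_s(n)\leq 2kn-k
\]
\cite[Corollaries~5.8 and~5.14, Theorem~5.15]{dLDL}.

The best upper bound that we know of in the literature comes from the work of
F.~Gheeraert on morphic images of dendric words \cite[Section~4]{Gh}. Applied
to $s=\varphi(e)$, it gives
\begin{equation}\label{eq:Gh}
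 p_s(n)\leq (k-1)(n-1)+\sum_{b\in B}|\varphi(b)|.
\end{equation}
Together with the count of special factors in \cite[Theorem~5.7]{dLDL}, this
already implies that $p_s(n)-(k-1)n$ is eventually constant. It does not
identify the constant, nor bound it in terms of $X$: the morphism $\varphi$
depends on the directive word, and the sum in \eqref{eq:Gh} can be arbitrarily
large for a fixed code.

In Section~\ref{sec:bound} we prove our main theorem. If $X$ is a finite
maximal prefix code with $k$ words, then for \emph{every} directive word and
\emph{every} $n$,
\[
 p_s(n)\leq (k-1)n+1 .
\]
Thus the complexity never exceeds that of an Arnoux-Rauzy word on $k$ letters.
If $X$ is not the alphabet, the term $+1$ can be removed for all $n\geq 1$. For
a finite prefix code which need not be maximal, the bound is
$(k-1)n+2\lambda_X-1$, where $\lambda_X$ counts the proper prefixes of the
words of $X$. The proof makes no use of morphisms. It counts palindromes along
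the tree of the code. The simultaneous use of palindromes of lengths $n$ and
$n+1$ has a precedent in the work of P.~Bal\'a\v zi, Z.~Mas\'akov\'a, and
E.~Pelantov\'a \cite{BMP}.

In Section~\ref{sec:exact} we consider arbitrary directive sequences of words
of bounded length. In the non-periodic case we show that such a sequence can
eventually be replaced by one over a prefix code, its \emph{core}. This extends
the morphic representation of \cite{dLDL} to all finite codes and all directive
sequences. We then compute $p_s(n)$ exactly for large $n$, additive constant
included, and deduce that each of the three bounds above is attained.

Section~\ref{sec:char} contains a converse. The non-periodic words generated by
finite codes are exactly the non-periodic images of standard Arnoux-Rauzy words
under morphisms of the class $P_{\mathrm{ret}}$ of \cite{BPS}. They are also
exactly the non-periodic words closed under reversal whose left special factors
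are prefixes up to a bounded shift. The closest earlier results concern
standard words with seed, where only the first directive block may be longer
than a letter. These are characterized by closure under reversal and the
property that long left special factors are prefixes \cite{BdDZ1,BdDZ2}, and
they are morphic images of Arnoux-Rauzy words \cite{PS}. The long bispecial
factors and the palindromic defect of $P_{\mathrm{ret}}$-images of episturmian
words were studied by \v S.~Starosta \cite{St}. A general theory of words with
many palindromic prefixes is due to S.~Fischler \cite{Fi}.

In Section~\ref{sec:theta} the main bound is extended, again in sharp form, to
an arbitrary involutory antimorphism.

\section{Notation and preliminaries}\label{sec:prelim}

We keep the notation of \cite{dLDL}; see \cite{codes,LO} for general
background. The alphabet $A$ has $d\geq2$ letters, $\eps$ is the empty word,
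and $w^\sim$ is the reversal of $w$. We write $v\preceq w$ when $v$ is a prefix
of $w$. An infinite word $s$ is \emph{periodic} if $s=v^\omega$ for some $v$.
Its prefix of length $n$ is $s_{[n]}$, and $p_s(n)$ is the number of its factors
of length $n$. A factor is \emph{right special} (\emph{left special}) if it can
be followed (preceded) in $s$ by two different letters. The least period of a
non-empty word $w$ is $\pi(w)$. The sequence $\pi(s_{[n]})$ is non-decreasing,
and it is unbounded if $s$ is not periodic.

For a finite prefix code $X$, let $\ell_X$ be the greatest length of its words,
and $\lambda_X$ the number of proper prefixes of its words, $\eps$ included. If
$X$ is maximal, then for each such proper prefix $v$ and each $a\in A$, the word
$va$ is a prefix of a word of $X$ \cite{codes}.

\subsection{Palindromic closure}

Let $\LPS(w)$ be the longest palindromic suffix of $w$, and $w^{(+)}$ the
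shortest palindrome beginning with $w$. If $w=\alpha\,\LPS(w)$, then
$w^{(+)}=w\alpha^\sim$. A sequence $t=(x_i)_{i\geq1}$ of non-empty words
\emph{directs} the infinite word $s=\lim u_i$, where
\[
 u_0=\eps,\qquad u_i=(u_{i-1}x_i)^{(+)}\quad(i\geq1).
\]
The symbols $x_i$ and $u_i$ keep this meaning throughout. Each $u_i$ is a prefix
and a suffix of all later ones, and the set of factors of $s$ is closed under
reversal. If all $x_i$ lie in a code $X$ with finite deciphering delay, for
instance a prefix code, one writes $s=\psi_X(x_1x_2\cdots)$. A word is
\emph{persistent} in a sequence if it is a term of it infinitely often. So $s$
is an $X$-AR word when $X$ is a finite maximal prefix code all of whose words
are persistent in $t$.

For $v\in A^*$ and $j\geq0$, we let $W_j(v)$ be the suffix of length $j$ of the
left infinite word $s^\sim v$. It is the suffix of length $j$ of $u_iv$ whenever
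$|u_iv|\geq j$. In particular $W_j(\eps)=(s_{[j]})^\sim$.

The following facts are elementary. The last two come from
\cite[Lemma~5.12 and the proof of Proposition~5.9]{dLDL}.

\begin{lemma}\label{lem:basic}
Let $u$ be a non-empty palindrome and $x$ a non-empty word.
\begin{itemize}
\item[(a)] If $w\preceq w'\preceq w^{(+)}$, then $(w')^{(+)}=w^{(+)}$.
\item[(b)] A proper prefix $q$ of $u$ is a palindrome if and only if it is a
suffix of $u$, that is, if and only if $|u|-|q|$ is a period of $u$.
\item[(c)] If there is a palindrome $\Delta$ with $\Delta x\preceq u$, and
$\Delta$ is the longest one, then $\LPS(ux)=x^\sim\Delta x$ and
$(ux)^{(+)}=u\Delta^{-1}u$.
\item[(d)] If $|x|\leq\pi(u)$, then $u$ is the longest proper palindromic prefix
of $(ux)^{(+)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (a) and (b) follow from the definitions. The palindromic suffixes of $ux$
of length at least $2|x|$ are the words $x^\sim qx$ with $q$ a palindrome and
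$qx\preceq u$, which gives (c). In (d), a longer proper palindromic prefix would
be $uv$ with $0<|v|<|x|$, by minimality of the closure. By (b), $|v|$ would be a
period of $uv$, hence of $u$, which is impossible.
\end{proof}

\subsection{Standard Arnoux-Rauzy words}

A \emph{standard Arnoux-Rauzy word} $e$ over an alphabet $B$ is directed by a
sequence of letters $(b_i)_{i\geq1}$ in which every letter of $B$ is persistent.
We use the following known properties \cite{AR,DJP,JP}. The palindromic prefixes
of $e$ are the words $e_0=\eps$ and $e_i=(e_{i-1}b_i)^{(+)}$, and
\begin{equation}\label{eq:AR}
 e_{i+1}=
 \begin{cases}
 e_ib_{i+1}e_i&\text{if }b_{i+1}\notin\{b_1,\dots,b_i\},\\
 e_ie_{j-1}^{-1}e_i&\text{if $j\leq i$ is greatest with }b_j=b_{i+1}.
 \end{cases}
\end{equation}
Every left special factor of $e$ is a prefix of $e$, and every prefix can be
preceded in $e$ by each letter of $B$. Symmetrically, every right special factor
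is a suffix of $e^\sim$, and every finite suffix of $e^\sim$ can be followed by
each letter.

\begin{lemma}\label{lem:AR}
Let $awb$ and $a'wb'$ be factors of $e$, with $a,a',b,b'\in B$ and $b\neq b'$.
Then $aw$ or $a'w$ is a suffix of $e^\sim$.
\end{lemma}

\begin{proof}
It is enough to see that $aw$ or $a'w$ is right special. This is clear if
$a=a'$. Otherwise $w$ is left special, so $wb''\preceq e$ for a letter $b''$.
Then $awb''$ and $a'wb''$ are factors, and $b''$ differs from $b$ or from $b'$.
\end{proof}

\section{A uniform bound on the factor complexity}\label{sec:bound}

\begin{thm}\label{thm:main}
Let $X$ be a finite prefix code over $A$ with $k$ words, and let $s=\psi_X(t)$
for an arbitrary $t\in X^\omega$. The following hold for every $n\geq1$.
\begin{enumerate}
\item $p_s(n)\leq(k-1)n+2\lambda_X-1$.
\item If $X$ is maximal, then $p_s(n)\leq(k-1)n+1$.
\item If $X$ is maximal and $X\neq A$, then $p_s(n)\leq(k-1)n$.
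\end{enumerate}
\end{thm}

The proof requires some definitions and four lemmas. We fix $X$, $s$, and $n$.
Let $N$ be the set of non-empty prefixes of the words of $X$, so that
$\card(N)=k+\lambda_X-1$. Let $\Pi$ be the number of $h\in\{0,\dots,n-1\}$ such
that $s_{[h]}$ is a palindrome. For $i\geq1$ put
\[
 L_i=|\LPS(u_{i-1}x_i)|,\qquad
 I_i=\{j\in\mathbb Z\mid L_i<j\leq|u_{i-1}|+2|x_i|\}.
\]
Thus $|u_i|=2|u_{i-1}x_i|-L_i$.

\begin{lemma}\label{lem:I}
Let $i\geq1$.
\begin{itemize}
\item[(a)] If $v\preceq x_i$, then $v^\sim u_{i-1}$ is a suffix of $u_i$, hence
of $s^\sim$.
\item[(b)] If $L_i<j\leq|u_{i-1}x_i|$, then $W_j(x_i)$ is not a palindrome.
\item[(c)] If $i<i'$ and $x_i=x_{i'}$, then $I_i\cap I_{i'}=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) holds because the palindrome $u_i$ begins with $u_{i-1}v$, and (b) is
the definition of $L_i$. In (c), the palindrome $x_i^\sim u_{i-1}x_i$ is a
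suffix of $u_{i'-1}x_{i'}$ by (a), so $L_{i'}\geq|u_{i-1}|+2|x_i|$.
\end{proof}

We call \emph{slots} the pairs $(v,j)$ of the following two kinds:
\[
 \text{\emph{long}: } v\in N,\ j\in\{n,n+1\};\qquad
 \text{\emph{short}: } v\in X,\ 0\leq j<n .
\]
There are $kn+2\card(N)$ slots. A slot $(v,j)$ is \emph{symmetric} if $W_j(v)$
is a palindrome.

To each $h\in\{0,\dots,n-1\}$ we attach a slot $\sigma(h)$. The \emph{step} of
$h$ is the integer $i$ with $|u_{i-1}|\leq h<|u_i|$. As $v$ runs through the
prefixes of $x_i$, the quantity $j(v)=2|u_{i-1}v|-h$ starts from
$j(\eps)\leq h<n$, grows by $2$ with each letter, and ends at
\[
 j(x_i)>2|u_{i-1}x_i|-|u_i|=L_i .
\]
If $j(x_i)<n$, we set $\sigma(h)=(x_i,j(x_i))$. Otherwise exactly one prefix
$v$, necessarily non-empty, has $j(v)\in\{n,n+1\}$, and we set
$\sigma(h)=(v,j(v))$. In both cases $\sigma(h)=(v,j)$ satisfies
\begin{gather}
 \eps\neq v\preceq x_i,\qquad j+h=2|u_{i-1}v|,\qquad
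 j\leq|u_{i-1}|+2|v|,\label{eq:sigma}\\
 v\in X\ \Longrightarrow\ v=x_i\text{ and }j\in I_i.\label{eq:leaf}
\end{gather}
The slots $\sigma(h)$ are called \emph{reserved}. A slot is \emph{free} if it is
neither symmetric nor reserved. We shall see that $p_s(n)$ exceeds the number
of free slots by at most one.

\begin{lemma}\label{lem:reserved}
The map $\sigma$ is injective. If $\sigma(h)$ is symmetric, then $s_{[h]}$ is a
palindrome. Hence at least $n-\Pi$ slots are reserved and not symmetric.
\end{lemma}

\begin{proof}
Let $\sigma(h)=\sigma(h')=(v,j)$, where $h$ and $h'$ have steps $i\leq i'$. If
$i=i'$, then $h=h'$ by \eqref{eq:sigma}. Suppose $i<i'$. By \eqref{eq:leaf} and
Lemma~\ref{lem:I}(c) the slot is not short, so $j\geq n$. Since
$|u_{i'-1}|\geq|u_i|\geq|u_{i-1}v|$, from \eqref{eq:sigma} we get
\[
 h'=2|u_{i'-1}v|-j\geq2\bigl(|u_{i-1}|+2|v|\bigr)-j\geq j\geq n,
\]
a contradiction.

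Now let $\sigma(h)=(v,j)$ be symmetric, and let $i$ be the step of $h$. If we
had $j<h$, the slot would be short, with $v=x_i$ and $L_i<j<|u_{i-1}x_i|$,
against Lemma~\ref{lem:I}(b). So $j\geq|u_{i-1}v|\geq h$. The palindrome
$W_j(v)$ then ends with the prefix $u_{i-1}v$ of $s$. Therefore
$W_j(v)=\alpha s_{[h]}\beta$ with
$|\alpha|=j-|u_{i-1}v|=|u_{i-1}v|-h=|\beta|$, and $s_{[h]}$ is a palindrome.
\end{proof}

We say that the long slot $(v,n+1)$ \emph{carries} the word $W_n(v)$, and that
$(v,n)$ carries $W_n(v)^\sim$. The extra pair $(\eps,n)$, which is not a slot,
carries $W_n(\eps)^\sim=s_{[n]}$. Let $C$ be the set of all carried words. The
\emph{rank} of a pair $(v,j)$ is $2|v|-j$.

\begin{lemma}\label{lem:long}
A long slot which is not free carries the same word as some pair of smaller
rank. Hence $\card(C)$ is at most one more than the number of free long slots.
\end{lemma}

\begin{proof}
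If $(v,n)$ is symmetric, it carries the same word as $(v,n+1)$. If $(v,n+1)$ is
symmetric, write $v=v'a$ with $a\in A$. The palindrome $W_{n+1}(v)$ has prefix
$W_n(v')$ and suffix $W_n(v)$, so $(v,n+1)$ carries the same word as $(v',n)$.

Let now $(v,j)=\sigma(h)$ be long, let $i$ be the step of $h$, and put
$u=u_{i-1}$. From \eqref{eq:sigma} we have $2|uv|\leq j+n-1$ and
$j\leq|uv|+|v|$. Thus $0\leq n-|uv|\leq|v|$, where the first inequality is
strict if $j=n$ and the second is strict if $j=n+1$. Let $v'$ be the prefix of
$v$ of length $n-|uv|$. By Lemma~\ref{lem:I}(a), the palindrome $v^\sim uv$ has
prefix $v^\sim uv'=W_n(v')$ and suffix $W_n(v)$, so that
$W_n(v)=W_n(v')^\sim$. If $j=n$, then $v'\neq\eps$ and $(v,n)$ carries the same
word as $(v',n+1)$. If $j=n+1$, then $|v'|<|v|$ and $(v,n+1)$ carries the same
word as $(v',n)$.

In all cases the second pair has smaller rank. A pair of least rank carrying a
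given word is therefore $(\eps,n)$ or a free long slot.
\end{proof}

For the remaining factors we use the sets
\[
 J_i=\bigl\{j\in\mathbb Z\bigm| L_i<j\leq\min(n-1,\;2|u_{i-1}x_i|-n)\bigr\}.
\]
Adding the two upper bounds, one sees that
\begin{equation}\label{eq:J}
 j\in J_i\ \Longrightarrow\ L_i<j<|u_{i-1}x_i| .
\end{equation}

\begin{lemma}\label{lem:short}
The sets $\{x_i\}\times J_i$, $i\geq1$, are pairwise disjoint and consist of
free short slots. At most $\sum_i\card(J_i)$ factors of $s$ of length $n$ lie
outside $C$.
\end{lemma}

\begin{proof}
By \eqref{eq:J} we have $J_i\subseteq I_i$, so disjointness follows from
Lemma~\ref{lem:I}(c). Let $j\in J_i$. The short slot $(x_i,j)$ is not symmetric,
by \eqref{eq:J} and Lemma~\ref{lem:I}(b). If it were $\sigma(h)$, the step of
$h$ would be $i$, by \eqref{eq:leaf} and Lemma~\ref{lem:I}(c). This would give
$h=2|u_{i-1}x_i|-j\geq n$. So the slot is free.

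Let $w\notin C$ be a factor of length $n$, and let $i$ be least such that $w$
occurs in $u_i$. Write $u_i=\alpha w\beta$, $u=u_{i-1}$, and $x=x_i$. Neither
$w$ nor $w^\sim$ occurs in the palindrome $u$. If one of them occurred in $ux$,
it would equal $W_n(v)$ for a non-empty $v\preceq x$, and $w$ would be in $C$.
So $w$ occurs neither in the prefix $ux$ nor in the suffix $x^\sim u$ of $u_i$.
Hence
\[
 |ux|-n<|\alpha|<|u_i|-|ux|=|ux|-L_i,
\]
which leaves at most $n-1-L_i$ values for $|\alpha|$. Also $w\neq s_{[n]}$, so
\[
 1\leq|\alpha|\leq|u_i|-n=2|ux|-n-L_i .
\]
Thus at most $\card(J_i)$ words $w$ correspond to the index $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be the number of free slots. By Lemmas~\ref{lem:long}
and~\ref{lem:short},
\begin{equation}\label{eq:free}
 p_s(n)\leq1+\Phi .
\end{equation}

1. The $2k$ slots $(x,0)$ and $(x,1)$, $x\in X$, are symmetric. They are not
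reserved, by \eqref{eq:leaf} and because $L_i\geq1$. As $n$ slots are reserved,
\[
 \Phi\leq kn+2(k+\lambda_X-1)-2k-n=(k-1)n+2\lambda_X-2 .
\]

2. For a finite set $S$ of words, let $P_j(S)$ be the number of $v\in S$ such
that $W_j(v)$ is a palindrome. Let $M=(N\setminus X)\cup\{\eps\}$ be the set of
proper prefixes of the words of $X$. By maximality, $N=MA$. For $v\in M$ and
$a\in A$ we have $W_{j+2}(va)=bW_j(v)a$, where the letter $b$ does not depend on
$a$. This is a palindrome for exactly one $a$ if $W_j(v)$ is a palindrome, and
for no $a$ otherwise. Hence
\[
 P_{j+2}(N)=P_j(M)=P_j(N)-P_j(X)+P_j(\{\eps\}).
\]
Summing over $0\leq j<n$, we find that the number of symmetric slots is
\begin{equation}\label{eq:sym}
 \sum_{j=0}^{n-1}P_j(X)+P_n(N)+P_{n+1}(N)=P_0(N)+P_1(N)+\Pi .
\end{equation}
Since $P_0(N)=P_1(N)=\card(N)$, exactly $kn-\Pi$ slots are not symmetric. By
Lemma~\ref{lem:reserved},
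\begin{equation}\label{eq:Phi}
 \Phi\leq(kn-\Pi)-(n-\Pi)=(k-1)n .
\end{equation}

3. Here $k>d$, so we may assume that $n\geq2$ and that $s$ contains two
different letters. One of the inequalities \eqref{eq:free} and \eqref{eq:Phi} is
strict in each of the following situations:
\begin{itemize}
\item[G1.] $s_{[h]}$ is a palindrome and $\sigma(h)$ is not symmetric, for some
$h<n$;
\item[G2.] some free short slot lies in none of the sets $\{x_i\}\times J_i$;
\item[G3.] some free long slot carries the same word as a pair of smaller rank.
\end{itemize}
Let $v$ be a longest word of $M$. Then $v\neq\eps$ and $vA\subseteq X$. We
distinguish two cases.

\smallskip\noindent
Case 1. $W_{|v|+1}(v)$ is not a power of a letter. Then it ends with $ba^q$, for
letters $a\neq b$ and $1\leq q\leq|v|$. Put $y=vb\in X$. If $x_i=y$, then $ba^q$
is a suffix of $u_{i-1}v$. This is clear for $i>1$; for $i=1$ the word
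$W_{|v|+1}(v)$ begins with two equal letters, so $q<|v|$. Thus $L_i\geq3$
whenever $x_i=y$. By \eqref{eq:leaf} the slot $(y,2)$ is not reserved, and as
$W_2(y)=ab$ it is free. If $n\geq3$, G2 holds. If $n=2$, the slot carries $ba$,
which is $W_2(v')$ for a non-empty $v'\preceq v$, and G3 holds.

\smallskip\noindent
Case 2. $W_{|v|+1}(v)$ is a power of a letter $a$. Then $v=a^q$, and $s$ begins
with $a^rb$ for some $r\geq1$ and some letter $b\neq a$. Put $y=a^qb\in X$, so
that $s^\sim y$ ends with $ba^{r+q}b$. Let $j=\min(n,r+q)+1$. The slot $(y,j)$
is not symmetric, since $W_j(y)=a^{j-1}b$. Observe that
\begin{equation}\label{eq:case2}
 x_i=y\text{ and }L_i<j\ \Longrightarrow\ u_{i-1}y=a^rb .
\end{equation}
Indeed, $|u_{i-1}|>r$ would give $L_i\geq r+q+2>j$. So $u_{i-1}$ is a power of
$a$, and $u_{i-1}y$ is a prefix of $s$.

Suppose $(y,j)=\sigma(h)$. By \eqref{eq:sigma}, \eqref{eq:leaf}, and
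\eqref{eq:case2}, $j+h=2r+2$. If $j=r+q+1$, then $h\leq r$. If $j=n+1$, then
$2h\leq h+n-1=2r$. In both cases $s_{[h]}=a^h$, and G1 holds.

Suppose instead that $(y,j)$ is free. If $j=n+1$, it carries
$a^{n-1}b=W_n(a^{q-1}b)$. If $j=n$, it carries $ba^{r+q}=W_n(v)$. Either way G3
holds. Finally let $j<n$, so that $j=r+q+1$. If we had $x_i=y$ and $j\in J_i$,
then \eqref{eq:J} and \eqref{eq:case2} would give $j<r+1$. So G2 holds.
\end{proof}

\section{Arbitrary finite codes and the exact complexity}\label{sec:exact}

In this section $s$ is directed by any sequence $t=(x_i)_{i\geq1}$ of non-empty
words of bounded length. The \emph{core} of $t$ is the set $Z$ of persistent
words which are not proper prefixes of persistent words. It is a non-empty
finite prefix code, and we now write $k=\card(Z)$. For an $X$-AR word, $Z=X$.

We call an index $m\geq1$ \emph{stable} if it has the following properties.
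\begin{itemize}
\item[S1.] For each $i>m$ there is $z_i\in Z$ with $u_i=(u_{i-1}z_i)^{(+)}$.
\item[S2.] $\pi(u_m)\geq\ell_Z$.
\item[S3.] For each $z\in Z$ there is a palindrome $\Delta$ with
$\Delta z\preceq u_m$.
\end{itemize}
The longest palindrome in S3 is denoted by $\Delta_m(z)$. Since $Z$ is a prefix
code, $z_i$ is unique, and $z_i=x_i$ whenever $x_i\in Z$. So every word of $Z$
is persistent in $(z_i)_{i>m}$. For an $X$-AR word S1 is automatic, and
stability is a weak form of the fullness of $u_m$ defined in \cite{dLDL}.

\begin{prop}\label{prop:core}
If $s$ is not periodic, then all sufficiently large indices are stable.
\end{prop}

\begin{proof}
Let $\ell=\max_i|x_i|$ and choose $m_0$ with $\pi(u_{m_0})\geq\ell$. By
Lemma~\ref{lem:basic}(d), the palindromic prefixes of $s$ of length at least
$|u_{m_0}|$ are the $u_i$ with $i\geq m_0$. For $i>m_0$ we have
$|u_i|-|u_{i-1}|\geq\ell$ by Lemma~\ref{lem:basic}(b). Let $w_i$ be the word of
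length $\ell$ with $u_{i-1}w_i\preceq u_i$; then $x_i\preceq w_i$.

For large $i$, the word $x_i$ is persistent in $t$, the word $w_i$ is persistent
in $(w_i)_{i>m_0}$, and there is a greatest $j=j(i)$ with $m_0<j<i$ and
$x_i\preceq w_j$. Lemma~\ref{lem:basic}(c) gives
$u_i=u_{i-1}u_{j-1}^{-1}u_{i-1}$. As $u_{j-1}w_j\preceq u_{i-1}$, it follows
that
\begin{equation}\label{eq:copy}
 w_i=w_{j(i)} .
\end{equation}

We claim that each persistent word $w$ of $(w_i)$ has a prefix in $Z$. Let $y$
be the longest prefix of $w$ which is persistent in $t$, and choose $z\in Z$
with $y\preceq z$. Take a large $i'$ with $x_{i'}=z$, and the least $i>i'$ with
$w_i=w$. Then $x_i\preceq y\preceq z\preceq w_{i'}$, so $i'\leq j(i)<i$. By
\eqref{eq:copy} and the choice of $i$, we get $j(i)=i'$. Thus
$z\preceq w_{i'}=w$, as claimed.

So for large $i$ there is $z_i\in Z$ with $z_i\preceq w_i$. Since $x_i$ is a
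persistent prefix of $w_i$, the definition of $Z$ gives $x_i\preceq z_i$, and
$u_i=(u_{i-1}z_i)^{(+)}$ by Lemma~\ref{lem:basic}(a). This proves S1 for large
$m$. Property S2 holds for $m\geq m_0$, and S3 holds once
$Z\subseteq\{x_1,\dots,x_m\}$.
\end{proof}

The next lemma and formula \eqref{eq:Justin} below follow the arguments of
\cite[Proposition~5.9 and Theorem~5.13]{dLDL}. We include the proofs because our
hypotheses are weaker. Put
\begin{equation}\label{eq:c}
 c_m=|u_m|-\sum_{z\in Z}|\LPS(u_mz)|+k+2\lambda_Z-1 .
\end{equation}
For stable $m$ one has $|\LPS(u_mz)|=|\Delta_m(z)|+2|z|$, by
Lemma~\ref{lem:basic}(c).

\begin{lemma}\label{lem:stable}
If $m$ is stable, then so is $m+1$. Moreover $\Delta_{m+1}(z_{m+1})=u_m$, and
$\Delta_{m+1}(z)=\Delta_m(z)$ for the other words $z\in Z$. Finally,
$c_{m+1}=c_m$.
\end{lemma}

\begin{proof}
Stability of $m+1$ is clear. By Lemma~\ref{lem:basic}(d), a proper palindromic
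prefix of $u_{m+1}$ is $u_m$ or a proper palindromic prefix $\Delta$ of $u_m$.
The former is followed by $z_{m+1}$ and by no other word of $Z$. For the latter,
$|u_m|-|\Delta|\geq\pi(u_m)\geq\ell_Z$, so $\Delta z\preceq u_{m+1}$ if and only
if $\Delta z\preceq u_m$. This gives the values of $\Delta_{m+1}$. By
Lemma~\ref{lem:basic}(c), the first term and the sum in \eqref{eq:c} both
increase by $|u_m|-|\Delta_m(z_{m+1})|$.
\end{proof}

\begin{thm}\label{thm:morphic}
The word $s$ is periodic if and only if $k=1$. If $k\geq2$, then $s=\varphi(e)$
for a standard Arnoux-Rauzy word $e$ over a $k$-letter alphabet $B$ and an
injective morphism $\varphi$. Given a stable $m$, these can be chosen so that
each $\varphi(b)u_m$, $b\in B$, is a palindrome with exactly two occurrences of
$u_m$.
\end{thm}

\begin{proof}
Each $u_iz$, $z\in Z$, is a factor of $s$. So if $k\geq2$, then $s$ has
arbitrarily long right special factors and is not periodic.

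Suppose that $s$ is not periodic. Let $m$ be stable and $u=u_m$. Fix a bijection
$b\mapsto\zeta_b$ from an alphabet $B$ to $Z$, and set
\[
 \Delta_b=\Delta_m(\zeta_b),\qquad \varphi(b)=u\Delta_b^{-1},\qquad
 R_b=\varphi(b)u=(u\zeta_b)^{(+)} .
\]
The word $\varphi(b)$ ends with $\zeta_b^\sim$. Hence $\varphi(B)$ is a suffix
code with $k$ words, and $\varphi$ is injective. Define $b_i\in B$ by
$z_{m+i}=\zeta_{b_i}$, and let $e$ be the standard Arnoux-Rauzy word directed by
$(b_i)_{i\geq1}$. We prove by induction that
\begin{equation}\label{eq:Justin}
 u_{m+i}=\varphi(e_i)u\qquad(i\geq0).
\end{equation}
The case $i=0$ is trivial. Put $b=b_{i+1}$, and use Lemmas~\ref{lem:basic}(c)
and~\ref{lem:stable}. If $b\notin\{b_1,\dots,b_i\}$, then
\[
 u_{m+i+1}=u_{m+i}\Delta_b^{-1}u_{m+i}=\varphi(e_ibe_i)u .
\]
Otherwise, for the greatest $j\leq i$ with $b_j=b$,
\[
 u_{m+i+1}=u_{m+i}u_{m+j-1}^{-1}u_{m+i}=\varphi(e_ie_{j-1}^{-1}e_i)u .
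\]
By \eqref{eq:AR} this proves \eqref{eq:Justin}, and $s=\varphi(e)$. In
particular $k\neq1$.

Suppose that $u$ occurs in $R_b$ after exactly $h$ letters, where
$0<h<|\varphi(b)|$. The prefix $\Delta$ of $u$ of length $|u|-h$ is then a
suffix of $u$. So it is a palindrome, it is longer than $\Delta_b$, and
$h\geq\pi(u)\geq|\zeta_b|$. As $R_b$ begins with $u\zeta_b$, we get
$\Delta\zeta_b\preceq u$, a contradiction.
\end{proof}

To compute the complexity, we replace each letter of $s$ by its position in a
block $\varphi(b)$. This is close to the coverings used in \cite{Gh}. Here,
however, we identify the positions which cannot be told apart, and this makes
the count exact.

\begin{thm}\label{thm:exact}
Let $k\geq2$ and let $m$ be stable. Then for all sufficiently large $n$,
\[
 p_s(n)=(k-1)n+c_m,
\]
and every right special factor of length $n$ is $W_n(v)$ for a proper prefix $v$
of a word of $Z$. If $\pi(u_m)>2\ell_Z$, this holds for all $n\geq2|u_m|$.
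\end{thm}

\begin{proof}
By Lemma~\ref{lem:stable} we may increase $m$, and so assume
$\pi(u_m)>2\ell_Z$. We keep the notation of the preceding proof and put
$r_b=|\varphi(b)|$. This is a period of $u$, so $2\ell_Z<r_b\leq|u|$. Define a
morphism $\gamma$ from $B^*$ to the words over a new alphabet $V$ by
$\gamma(b)=g_{b,0}\,g_{b,1}\cdots g_{b,r_b-1}$, where
\[
 g_{b,h}=
 \begin{cases}
 [v]&\text{if }h=|v|\text{ with }v\preceq\zeta_b,\\
 [v]'&\text{if }h=r_b-|v|\text{ with }\eps\neq v\preceq\zeta_b,\\
 [b,h]&\text{if }|\zeta_b|<h<r_b-|\zeta_b|,
 \end{cases}
\]
and $V$ is the set of these formal symbols. We also write $o=[\eps]=[\eps]'$.
Since $r_b=|u|-|\Delta_b|$,
\begin{equation}\label{eq:V}
 \card(V)=1+2(k+\lambda_Z-1)+\sum_{b\in B}(r_b-2|\zeta_b|-1)=(k-1)|u|+c_m .
\end{equation}
Let $g=\gamma(e)$, and let $M$ be the set of proper prefixes of the words of
$Z$. In $g$, a letter $[v]$ with $v\in M$ is followed only by letters $[va]$,
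$a\in A$, and any other letter has a single successor. Likewise a letter $[v]'$
with $v\in M$ is preceded only by letters $[va]'$, and any other letter has a
single predecessor.

We first compare $s$ with $g$. Let the \emph{label} of $g_{b,h}$ be the factor
of $R_b$ of length $|u|$ which starts after $h$ letters. The palindrome $R_b$
begins with $u\zeta_b$, so the label of $[v]$ is a suffix of $uv$ and the label
of $[v]'$ is a prefix of $v^\sim u$. Hence labels are well defined, two
successors of the same letter have different labels, and so do two predecessors.
By Theorem~\ref{thm:morphic}, only $o$ has label $u$.

In $s=\varphi(e)$ each block $\varphi(b)$ is followed by $u$, since all the
$R_b$ begin with $u$. So the labels of the successive letters of $g$ are the
successive factors of $s$ of length $|u|$. For $n\geq|u|$ this gives a map from
the factors of $g$ of length $n-|u|+1$ onto the factors of $s$ of length $n$.
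For $n\geq2|u|$ the map is injective. Indeed, such a factor of $g$ contains $o$;
the labels show where, and they then determine the other letters one at a time.
Thus
\begin{equation}\label{eq:sg}
 p_s(n)=p_g(n-|u|+1)\qquad(n\geq2|u|),
\end{equation}
and for these lengths the right special factors of $s$ are images of right
special factors of $g$.

We now find the right special factors of $g$ of a given length $q\geq1$. For
$v=a_1\cdots a_p\in M$, put $\rho(v)=o\,[a_1][a_1a_2]\cdots[v]$, and let $G_v$ be
the suffix of length $q$ of the left infinite word $\gamma(e^\sim)\rho(v)$.
Every finite suffix of $e^\sim$ can be followed in $e$ by each letter, so
$G_v[va]$ is a factor of $g$ for each $[va]\in V$.

Conversely, a right special factor $G$ of length $q$ ends with some $[v]$,
$v\in M$. We claim that $G=G_v$. This is clear if $q\leq|v|+1$. Otherwise, cut
$G$ before each occurrence of $o$ to get $G=F\gamma(w)\rho(v)$, where $F$ does
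not contain $o$ and $w$ is determined by $G$. As $e$ is recurrent, two different
right extensions of $G$ yield factors $awb$ and $a'wb'$ of $e$ with $b\neq b'$,
such that $F$ is a suffix of both $\gamma(a)$ and $\gamma(a')$.
Lemma~\ref{lem:AR} gives $G=G_v$.

Let $d_v$ be the number of letters $a$ with $[va]\in V$. We have shown that
\[
 p_g(q+1)-p_g(q)=\sum_{v\in M}(d_v-1)=(k+\lambda_Z-1)-\lambda_Z=k-1 .
\]
So $p_g(q)=\card(V)+(k-1)(q-1)$, and the formula follows from \eqref{eq:V} and
\eqref{eq:sg}. Finally, the image of $\gamma(e_i)\rho(v)$ is
$\varphi(e_i)uv=u_{m+i}v$, so for $q=n-|u|+1$ the image of $G_v$ is $W_n(v)$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:exact}, with the known case $X=A$, give:

\begin{cor}
Let $s$ be an $X$-AR word and $m$ a stable index. Then
$p_s(n)=(\card(X)-1)n+c_m$ for all large $n$, where $c_m$ is given by
\eqref{eq:c} with $Z=X$. One has $c_m=1$ if $X=A$, and $c_m\leq0$ otherwise.
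\end{cor}

The second bound of Theorem~\ref{thm:main} is attained by Arnoux-Rauzy words.
The following examples show that the other two are attained as well.

\begin{example}
Let $X=\{aa,ab,b\}$, so that $k=3$ and $\lambda_X=2$. Each row of the table
gives the beginning of the directive sequence of an $X$-AR word, up to a stable
index $m$. In the last row $r\geq2$, and the final word is $b$ for even $r$ and
$ab$ for odd $r$.
\[
\begin{array}{l|l|ccc|c}
 x_1,\dots,x_m&u_m&\Delta_m(aa)&\Delta_m(ab)&\Delta_m(b)&c_m\\\hline
 b,\ aa,\ ab&baababaab&b&baab&\eps&0\\
 ab,\ aa&abaaaba&aba&\eps&a&-1\\
 aa,\dots,aa,\ b\text{ or }ab&a^rba^r&a^{r-2}&a^{r-1}&a^r&-r
\end{array}
\]
So for this one code, every integer $c\leq0$ occurs in the eventual complexity
$2n+c$.
\end{example}

\begin{example}
Let $k\geq2$, $\lambda\geq1$, and $X=\{x,b_2,\dots,b_k\}$ with
$x=a_1\cdots a_\lambda$, all the letters being distinct. Then
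$\lambda_X=\lambda$. For $s=\psi_X((xb_2\cdots b_k)^\omega)$ we have
$|u_1|=2\lambda-1$ and $u_i=u_{i-1}b_iu_{i-1}$ for $2\leq i\leq k$. The index
$k$ is stable, with $\Delta_k(x)=\eps$ and $\Delta_k(b_i)=u_{i-1}$. Since
$|u_k|-\sum_{i=2}^k|u_{i-1}|=2\lambda+k-2$, formula \eqref{eq:c} gives
$c_k=2\lambda-1$. Thus the first bound of Theorem~\ref{thm:main} is sharp for
all these values of $k$ and $\lambda_X$, and maximality cannot be dropped from
the second.
\end{example}

\section{A characterization of the generated words}\label{sec:char}

A morphism $\varphi:B^*\to A^*$ is of \emph{class} $P_{\mathrm{ret}}$ \cite{BPS}
if it is injective on $B$ and there is a palindrome $u$ such that each
$\varphi(b)u$, $b\in B$, is a palindrome with exactly two occurrences of $u$.

\begin{thm}\label{thm:char}
For a non-periodic word $s\in A^\omega$ the following are equivalent.
\begin{enumerate}
\item $s=\psi_X(t)$ for a finite prefix code $X$ and some $t\in X^\omega$.
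\item $s$ is directed by a sequence of non-empty words of bounded length.
\item $s$ is the image of a standard Arnoux-Rauzy word under a morphism of class
$P_{\mathrm{ret}}$.
\item The set of factors of $s$ is closed under reversal, and there is an
integer $K$ such that every left special factor of $s$ is a prefix of $vs$ for
some word $v$ with $|v|\leq K$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ is part of
Theorem~\ref{thm:morphic}. For $2\Rightarrow4$, Theorem~\ref{thm:exact} shows by
reversal that each long left special factor is a prefix of some $v^\sim s$ with
$|v|<\ell_Z$. The finitely many remaining ones are covered by enlarging $K$.

\smallskip\noindent
$2\Rightarrow1$. Suppose that $m-1$ is stable and $u_m=w^j$, with $w$ primitive
and $j\geq2$. Then $\pi(u_m)=|w|$ by the theorem of Fine and Wilf, and
$u_{m-1}=w^{j-1}$ by Lemma~\ref{lem:basic}(b),(d). As $s$ is not periodic, this
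cannot happen for all large $m$. By Lemma~\ref{lem:stable} we can therefore
choose a stable $m$ such that $u=u_m$ is primitive and, in the notation of the
proof of Theorem~\ref{thm:morphic}, no $\Delta_b$ is empty.

The word $y_b=\Delta_b^{-1}u$ begins with $\zeta_b$ and is shorter than $u$. If
it were a prefix of $u$, it would be a palindrome, and
$u=\Delta_by_b=y_b\Delta_b$ would not be primitive. So
$X=\{u\}\cup\{y_b\mid b\in B\}$ is a prefix code. For $i\geq0$ and $b=b_{i+1}$,
\eqref{eq:Justin} gives
\[
 u_{m+i}\zeta_b\preceq u_{m+i}y_b=\varphi(e_ib)u\preceq u_{m+i+1}.
\]
By Lemma~\ref{lem:basic}(a), $s=\psi_X(u\,y_{b_1}y_{b_2}\cdots)$.

\smallskip\noindent
$3\Rightarrow2$. Let $s=\varphi(e)$, let $u$ be as in the definition of
$P_{\mathrm{ret}}$, and put $y_b=\varphi(b)^\sim$. Then $\varphi(b)u=uy_b$. It
follows that for $w\in B^*$ the word $\varphi(w)u$ begins with $u$ and has
reversal $\varphi(w^\sim)u$. Moreover, $u$ occurs in it only right after the
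images of the prefixes of $w$. Hence $\varphi$ is injective, and the palindromic
prefixes of $s$ of length at least $|u|$ are the words $q_i=\varphi(e_i)u$.

The $y_b$ form a prefix code, since otherwise some $uy_b$ would contain $u$
three times. Also $q_iy_{b_{i+1}}\preceq q_{i+1}$. For large $i$ there is a
greatest $j\leq i$ with $b_j=b_{i+1}$. Lemma~\ref{lem:basic}(c) and
\eqref{eq:AR} then give
\[
 (q_iy_{b_{i+1}})^{(+)}=q_iq_{j-1}^{-1}q_i=\varphi(e_ie_{j-1}^{-1}e_i)u=q_{i+1}.
\]
So $s$ is directed by $(q_i,y_{b_{i+1}},y_{b_{i+2}},\dots)$ for a large $i$.

\smallskip\noindent
$4\Rightarrow2$. Closure under reversal makes $s$ recurrent. Being non-periodic,
it is then not ultimately periodic, so it has arbitrarily long factors $w$ which
are both left and right special. For such a $w$ with $|w|\geq2K$, we have
$w\preceq vs$ and $w^\sim\preceq v's$ with $|v|,|v'|\leq K$. Thus
$w=vq(v')^\sim$, where $q$ and $q^\sim$ are both prefixes of $s$. Therefore $s$
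has infinitely many palindromic prefixes $q_0,q_1,\dots$, listed by increasing
length. By Lemma~\ref{lem:basic}(b), $|q_{i+1}|-|q_i|$ tends to infinity.

Let $w_i$ be the word of length $K+1$ with $q_iw_i\preceq s$. Take $i$ so large
that $|q_i|-|q_{i-1}|$ and $|q_{i+1}|-|q_i|$ exceed $K$, and that $w=w_i$ equals
$w_j$ for some $j<i$. Choose $j$ greatest. Then $q_j$ is the longest palindrome
with $q_jw\preceq q_i$. Write $q_i=\alpha q_j$. The word $\alpha$ ends with
$w^\sim$, and $(q_iw)^{(+)}=\alpha q_i$ by Lemma~\ref{lem:basic}(c).

We claim that $\alpha q_i\preceq s$. If not, there are a word $y$ and letters
$a\neq b$ with $ya\preceq q_i$ and $\alpha yb\preceq s$. Since
$\alpha q_jw\preceq s$, we have $q_jw\preceq y$. Now $w^\sim yb$ is a factor of
$s$, and so is the prefix $w^\sim ya$ of $(q_iw)^\sim$. Hence $y^\sim w$ is left
special, and $y^\sim w\preceq vs$ with $|v|\leq K$. Let $q$ be the prefix of $y$
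of length $|y|-|v|$. Then $q\preceq s$ and $q^\sim w\preceq s$. So $q$ is a
palindromic prefix followed by $w$, with $|q_j|<|q|<|q_i|$. This contradicts the
choice of $j$ and proves the claim.

Thus $(q_iw)^{(+)}$ is a palindromic prefix of $s$ longer than $q_i$. Since
$q_iw\preceq q_{i+1}$, it equals $q_{i+1}$. So $s$ is directed by
$(q_i,w_i,w_{i+1},\dots)$ for a large $i$.
\end{proof}

\section{An extension to pseudo-palindromes}\label{sec:theta}

Let $\vt$ be an involutory antimorphism of $A^*$. Its fixed points are the
\emph{$\vt$-palindromes}, and $w^\oplus$ denotes the shortest one beginning with
$w$. Using $w^\oplus$ in place of $w^{(+)}$ defines the map $\psi_{\vt,X}$ of
\cite[Section~7]{dLDL}.

\begin{thm}
Let $X$ be a finite maximal prefix code over $A$ with $k$ words, and let
$\delta$ be the number of letters $a$ with $\vt(a)\neq a$. For every
$t\in X^\omega$ and every $n\geq1$, the word $s=\psi_{\vt,X}(t)$ satisfies
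\[
 p_s(n)\leq(k-1)n+1+\delta\lambda_X .
\]
For each $\vt$, there are $X$ and $t$ giving equality for all large $n$.
\end{thm}

\begin{proof}
For words over $A$, read $\vt(w)$ for $w^\sim$ and ``$\vt$-palindrome'' for
``palindrome''. The one new feature is that a letter need not be a
$\vt$-palindrome, so that $L_i$ may be $0$. The proofs of Lemma~\ref{lem:basic}
and Lemmas~\ref{lem:I}--\ref{lem:short} never use that letters are palindromes,
and so \eqref{eq:free} still holds. So does \eqref{eq:sym}, because $bWa$ is a
$\vt$-palindrome exactly when $W$ is one and $a=\vt(b)$. As $N=MA$, we now have
$P_0(N)=\card(N)$ and $P_1(N)=\card(N)-\delta\lambda_X$. Hence
$kn+\delta\lambda_X-\Pi$ slots are not symmetric. At least $n-\Pi$ of them are
reserved, and the bound follows.

The proof of Theorem~\ref{thm:exact} and of the results leading to it carries
over for the same reason, ordinary reversal being kept for words over $B$. Take
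$X=A=\{a_1,\dots,a_d\}$ and $t=(a_1\cdots a_d)^\omega$. By minimality of the
closure, the $\vt$-palindromic prefixes of $s$ are just the $u_i$. So
$u_i=u_{i-1}a_i^\oplus u_{i-1}$ for $1\leq i\leq d$, the index $d$ is stable,
and $\Delta_d(a_i)=u_{i-1}$. Therefore
\[
 |u_d|-\sum_{i=1}^d\bigl(|u_{i-1}|+2\bigr)=\sum_{i=1}^d|a_i^\oplus|-2d=\delta-d,
\]
and \eqref{eq:c} gives $c_d=\delta+1$. Since $\lambda_A=1$, the bound is
attained.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{deluca}
A.~de~Luca, Sturmian words: structure, combinatorics, and their arithmetics,
Theor. Comput. Sci. 183 (1997) 45--82.

\bibitem{DJP}
X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of
de~Luca and Rauzy, Theor. Comput. Sci. 255 (2001) 539--553.

\bibitem{AR}
P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e
$2n+1$, Bull. Soc. Math. France 119 (1991) 199--215.

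\bibitem{dLDL}
A.~de~Luca, A.~De~Luca, A generalized palindromization map in free monoids,
Theor. Comput. Sci. 454 (2012) 109--128. Statement numbers refer to
arXiv:1111.1823.

\bibitem{Gh}
F.~Gheeraert, Some properties of morphic images of (eventually) dendric words,
arXiv:2208.14718.

\bibitem{BMP}
P.~Bal\'a\v zi, Z.~Mas\'akov\'a, E.~Pelantov\'a, Factor versus palindromic
complexity of uniformly recurrent infinite words, Theor. Comput. Sci. 380
(2007) 266--275.

\bibitem{BPS}
L.~Balkov\'a, E.~Pelantov\'a, \v S.~Starosta, Infinite words with finite
defect, Adv. in Appl. Math. 47 (2011) 562--574.

\bibitem{BdDZ1}
M.~Bucci, A.~de~Luca, A.~De~Luca, L.~Q.~Zamboni, On some problems related to
palindrome closure, Theor. Inform. Appl. 42 (2008) 679--700.

\bibitem{BdDZ2}
M.~Bucci, A.~de~Luca, A.~De~Luca, L.~Q.~Zamboni, On different generalizations
of episturmian words, Theor. Comput. Sci. 393 (2008) 23--36.

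\bibitem{PS}
E.~Pelantov\'a, \v S.~Starosta, Infinite words rich and almost rich in
generalized palindromes, arXiv:1102.4023.

\bibitem{St}
\v S.~Starosta, Morphic images of episturmian words having finite palindromic
defect, European J. Combin. 51 (2016) 359--371.

\bibitem{Fi}
S.~Fischler, Palindromic prefixes and episturmian words, J. Combin. Theory
Ser.~A 113 (2006) 1281--1304.

\bibitem{codes}
J.~Berstel, D.~Perrin, Theory of Codes, Academic Press, 1985.

\bibitem{LO}
M.~Lothaire, Combinatorics on Words, Addison-Wesley, 1983.

\bibitem{JP}
J.~Justin, G.~Pirillo, Episturmian words and episturmian morphisms, Theor.
Comput. Sci. 276 (2002) 281--313.

\end{thebibliography}

\end{document}
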